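\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=6in,textheight=9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sign}{sign}
\newcommand{\para}[1]{\par\medskip\noindent{\bfseries\boldmath#1}\par\nobreak\smallskip\noindent\ignorespaces}

\begin{document}

\title[Triple Products and Rational Homology Balls]{Triple Products and the Second Homology\\ of Rational Homology Four-Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
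Stees proved that the triple linking form of Freedman and Krushkal vanishes on the Lagrangian of a rational homology
$4$-ball whose second integral homology is zero.  We show that this hypothesis cannot be arranged by changing the ball,
even in the topological category.  For every $m$ we construct a $3$-manifold that bounds a smooth rational homology
ball with $H_2\cong(\Z/3)^m$, such that the second homology of every topological rational homology ball that it bounds
maps onto $(\Z/3)^m$.  The examples come from balls whose Lagrangian carries a nonzero triple cup product modulo $3$;
such balls also exist modulo $2$.  For every odd prime $p$ we prove that the product vanishes on the Lagrangian if the
intersection form of the ball is zero modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{rational ball} is a compact oriented topological $4$-manifold $W$ with the rational homology of a point.  Its
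boundary $M$ is a rational homology sphere, and
\[
L_W=\ker\bigl(H_1(M)\to H_1(W)\bigr)
\]
is a \emph{Lagrangian} of the linking form of $M$, that is, it equals its own annihilator.  Homology has integral
coefficients unless others are shown.  Duality gives $H_2(W)\cong H_1(W,M)$, so $H_2(W)=0$ exactly when
$H_1(M)\to H_1(W)$ is onto.

Freedman and Krushkal \cite{FK} defined a triple linking form on pairwise unlinked classes of $H_1(M)$ and used it to
obstruct embeddings in $S^4$.  Stees \cite{Stees} showed that it vanishes on $L_W$ if $H_2(W)=0$.  This raises the
problem of whether the hypothesis restricts $M$ at all: does the boundary of a rational ball always bound a topological
rational ball with $H_2=0$?  If it did, triple linking would obstruct topological rational balls in general.  Our first
result shows that it need not, and that the failure can be arbitrarily large.

\begin{maintheorem}\label{mthm:main}
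For every $m\ge1$ there is a rational homology $3$-sphere $M_m$ with the following properties.
\begin{enumerate}
\item[(a)] $M_m$ bounds a smooth $\Z[\frac13]$-homology ball $W_m$ with $H_2(W_m)\cong(\Z/3)^m$.
\item[(b)] For every topological rational ball $V$ with boundary $M_m$, the group $H_2(V)$ maps onto $(\Z/3)^m$.
\end{enumerate}
\end{maintheorem}

For smooth balls it has long been known that $H_2$ may be unavoidable.  The Brieskorn sphere $\Sigma(2,3,7)$ bounds a
smooth rational ball \cite{FS}, and its Rokhlin invariant excludes a smooth one with $H_2=0$.  Like every integral
homology sphere, however, it bounds a contractible topological manifold \cite{Freedman}.  Aceto, Golla and Lecuona
\cite{AGL} used Casson--Gordon invariants to bound the number of handles of odd index in a smooth rational ball.
Theorem~\ref{mthm:main} is homological and holds for topological balls.

The obstruction is a cup product.  For a prime $p$ and $x,y,z\in H^1(M;\F_p)$ put
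\[
\mu(x,y,z)=\langle x\cup y\cup z,[M]\rangle\in\F_p .
\]
Let $C_W$ be the group of characters $H_1(M)\to\Q/\Z$ that vanish on $L_W$; the linking form identifies it with $L_W$.
Its subgroup $C_W[p]$ of elements killed by $p$ is a subspace of $H^1(M;\F_p)$.  If $H_2(W)=0$, then $\mu$ vanishes on
$C_W[p]$ (Lemma~\ref{lem:codim}).  For general rational balls this is false.

\begin{maintheorem}\label{mthm:cup}
For $p=2$ and for $p=3$ there is a smooth rational ball $W$ such that $\mu$ does not vanish on $C_W[p]$.  For $p=3$ one
can take $H_1(W)\cong\Z/9\oplus\Z/3\oplus\Z/3$ and $H_2(W)\cong\Z/3$, with $\partial W$ of Heegaard genus at most $4$.
\end{maintheorem}

The ball for $p=3$ is made of a thickened handlebody and a disc bundle over a surface of genus $2$.  Its boundary is
the double of the handlebody twisted by a free homeomorphism of order $3$.  The construction is a relative of
Kawauchi's \cite{Kawauchi}, in which an involution is used to build a rational ball that slices a strongly negative
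amphichiral knot.

The hypothesis $H_2(W)=0$ can nevertheless be replaced by a condition that allows $H_2(W)$ to be nonzero.

\begin{maintheorem}\label{mthm:vanishing}
Let $p$ be an odd prime and $W$ a topological rational ball whose intersection form on $H_2(W;\F_p)$ is zero.  Then
$\mu$ vanishes on $C_W[p]$.  The hypothesis holds if the $p$-primary part of $H_1(\partial W)$ is $(\Z/p)^{2n}$ and
$\dim H_1(W;\F_p)=n$.
\end{maintheorem}

When $H_1(M)$ has odd prime exponent $p$, the form of \cite{FK} corresponds to $\mu$ under linking duality \cite{Niu}.
In this case Theorem~\ref{mthm:vanishing} extends the theorem of Stees, since $H_2(W)=0$ implies
$\dim H_1(W;\F_p)=n$.  Our proofs do not use the results of \cite{FK,Niu,Stees}.

We leave two questions open.  First, the boundaries in Theorem~\ref{mthm:main} have first homology of exponent $9$.
There $3$ annihilates the Lagrangian but not all of $H_1(M)$, so we do not decide whether the form of \cite{FK}, taken
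with a modulus that annihilates $H_1(M)$, vanishes on $L_W$ for every rational ball.  Second, we do not know whether
Theorem~\ref{mthm:cup} holds for $p\ge5$.

Section~\ref{sec:bounds} gives the lower bounds for $H_2$.  Section~\ref{sec:balls} constructs the balls and proves
Theorems~\ref{mthm:cup} and~\ref{mthm:main}.  Section~\ref{sec:vanishing} proves Theorem~\ref{mthm:vanishing}.

\section{The bounds}\label{sec:bounds}

Throughout this section $V$ is a rational ball with boundary $M$, $p$ is a prime, and
\[
r_p(V)=\dim H_2(V)\otimes\F_p .
\]
Let $I$ be the image of $H_1(M)$ in $H_1(V)$, so that $H_1(V,M)=H_1(V)/I$ and $C_V=\Hom(I,\Q/\Z)$.  Every element of
$C_V$ extends to a character of $H_1(V)$, possibly of larger order.  Since $L_V$ is a Lagrangian, $L_V\cong I$ and
\begin{equation}\label{eq:order}
|C_V|^2=|H_1(M)| .
\end{equation}
Since $H_2(V,M)$ is finite,
\begin{equation}\label{eq:dual}
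H_2(V)\cong H^2(V,M)\cong\Ext(H_1(V,M),\Z)\cong H_1(V,M).
\end{equation}

\subsection{The cup-product bound}
Call a subspace $U\subset H^1(M;\F_p)$ \emph{null} if $\mu$ vanishes on $U\times U\times U$.

\begin{lemma}\label{lem:codim}
The space $C_V[p]$ contains a null subspace of codimension at most $r_p(V)$.
\end{lemma}

\begin{proof}
Let $U$ be the image of $H^1(V;\F_p)$ in $C_V[p]=\Hom(I,\F_p)$.  It is null because $[M]$ is zero in $H_3(V;\F_p)$.
The quotient $C_V[p]/U$ injects into $\Ext(H_1(V,M),\F_p)$, which has dimension $r_p(V)$ by \eqref{eq:dual}.
\end{proof}

The next lemma is proved by the leading-term argument that Sawin and Tao \cite{ST} use for the slice rank of tensors.

\begin{lemma}\label{lem:slice}
Let $\nu$ be an alternating trilinear form on a vector space with basis $\{x_i,y_i,z_i:1\le i\le m\}$.  Suppose that
$\nu(x_i,y_i,z_i)\ne0$ for all $i$, and that $\nu$ vanishes on every triple of basis vectors that is not a permutation
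of one of these.  Then every subspace $U$ on which $\nu$ vanishes has codimension at least $m$.
\end{lemma}

\begin{proof}
Give the basis vectors distinct real weights such that the weights of $x_i$, $y_i$ and $z_i$ sum to $0$ for each $i$.
The \emph{leading vector} of $u\ne0$ is the basis vector of least weight that occurs in $u$.  By Gaussian elimination,
exactly $\dim U$ basis vectors are leading vectors of elements of $U$.  If $\dim U>2m$, then for some $i$ there are
$u,v,w\in U$ with leading vectors $x_i,y_i,z_i$.  Expand $\nu(u,v,w)$ in the basis.  The term $(x_i,y_i,z_i)$ is
nonzero.  Every other term has positive total weight, and so is zero.  Hence $\nu(u,v,w)\ne0$, a contradiction.
\end{proof}

\subsection{Casson--Gordon signatures}
To apply these lemmas to every ball with a given boundary we must control its Lagrangian.  For a closed oriented
$3$-manifold $Y$ and a character $\chi\colon H_1(Y)\to\Q/\Z$, let $\sigma(Y,\chi)$ be the invariant of Casson and Gordon
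\cite{CG}.  If $Y$ bounds a compact oriented topological $4$-manifold $X$ over which $\chi$ extends, then
\[
\sigma(Y,\chi)=\sign_\chi X-\sign X,
\]
where $\sign_\chi$ is the signature with coefficients in $\mathbb C$ twisted by $e^{2\pi i\chi}$.  The following
estimate is standard; compare \cite{CG,AGL}.

\begin{lemma}\label{lem:cg}
If $\chi\in C_V$ has order a power of $p$, then $|\sigma(M,\chi)|\le\dim H_1(M;\F_p)+2r_p(V)$.
\end{lemma}

\begin{proof}
Extend $\chi$ to a character of $H_1(V)$ of order $p^k$, and let $\zeta$ be a primitive $p^k$th root of unity.  The
twisted chain complex of $V$ is homotopy equivalent to a finite free complex over $\Z[\zeta]$, whose reduction modulo
$1-\zeta$ computes $H_*(V;\F_p)$.  Ranks of matrices do not increase under reduction, so the twisted second Betti
number is at most
\[
\dim H_2(V;\F_p)=r_p(V)+\dim H_1(V;\F_p)\le 2r_p(V)+\dim H_1(M;\F_p).
\]
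The last step uses \eqref{eq:dual}.  Finally $\sign V=0$.
\end{proof}

\para{Infection.}
Let $\gamma$ be a framed knot in the interior of an oriented $3$-manifold, and let $J\subset S^3$ be a knot.
\emph{Infection along $\gamma$ by $J$} replaces a tubular neighbourhood of $\gamma$ by the exterior of $J$, with the
longitude of $J$ glued to the meridian of $\gamma$ and the meridian of $J$ to the longitude of $\gamma$.  The result
has canonically the same homology.  If $Y'$ is obtained in this way from a closed manifold $Y$, then
\begin{equation}\label{eq:infection}
\sigma(Y',\chi)=\sigma(Y,\chi)+\sigma_J\bigl(e^{2\pi i\chi(\gamma)}\bigr),
\end{equation}
where $\sigma_J$ is the Levine--Tristram signature, with a suitable sign convention and $\sigma_J(1)=0$.

This is the familiar satellite formula \cite{Litherland}, and we recall the reason.  Let $Y_J$ be the zero-surgery on
$J$.  Glue $Y\times[0,1]$ to $Y_J\times[0,1]$ by identifying the neighbourhood of $\gamma\times1$ with the surgery solid
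torus in $Y_J\times1$.  This gives a cobordism from $Y\sqcup Y_J$ to $Y'$.  With twisted or untwisted coefficients,
$H_1$ of the solid torus injects into $H_1(Y_J)$.  So the second homology of the cobordism comes from its boundary, and
both of its signatures are zero.  The invariant of $Y_J$ is the Levine--Tristram signature.

\section{Constructions}\label{sec:balls}

\subsection{Twisted doubles}\label{sec:doubles}
Let $p$ be a prime and $S$ a closed oriented surface of genus $2$.  Choose simple closed curves $g,h,a,b$ that form a
standard symplectic basis, with $g\cdot h=a\cdot b=1$.  Let $\pi\colon\Sigma\to S$ be the $p$-fold cyclic cover defined
by $g\mapsto1$ and $h,a,b\mapsto0$, and let $\rho$ generate its deck group.

The surface $\Sigma$ is a torus with $p$ handles that $\rho$ permutes cyclically.  So $H_1(\Sigma)$ has a symplectic
basis $G,H,a_i,b_i$ $(i\in\Z/p)$, with $G\cdot H=a_i\cdot b_i=1$, such that
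\[
\pi_*G=3^0pg=pg,\qquad\pi_*H=h,\qquad\pi_*a_i=a,\qquad\pi_*b_i=b .
\]
Here $G$ is the full preimage of the curve $g$.  The map $\rho_*$ fixes $G$ and $H$ and shifts the indices of the $a_i$
and $b_i$.  Define $\rho$-invariant classes $x,y,z\in H^1(\Sigma;\F_p)$ by
\[
x(a_i)=1,\qquad y(G)=1,\qquad z(b_i)=1\qquad(i\in\Z/p),
\]
with all other values on the basis equal to zero.  Then $x=\pi^*\bar x$ and $z=\pi^*\bar z$, where $\bar x$ and
$\bar z$ are the elements of the dual basis of $H^1(S;\F_p)$ that correspond to $a$ and $b$.

Let
\[
Q=(\Sigma\times D^2)/(\Z/p),
\]
where the generator acts by $\rho$ on $\Sigma$ and by rotation through $2\pi/p$ on $D^2$.  The action is free, and $Q$
is an oriented disc bundle over $S$.  Its boundary $T$ is a circle bundle over $S$.  It also fibres over the circle,
with fibre $\Sigma$ and monodromy $\rho^{\pm1}$, and the projection $T\to S$ restricts to $\pi$ on a fibre $\Sigma$.

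Let $E$ be a compact connected oriented $3$-manifold with boundary $\Sigma$ such that $H_1(\Sigma)\to H_1(E)$ is onto,
and let $\Lambda$ be the kernel of this map.  Glue $\partial E\times[-1,1]$ to a product neighbourhood of a fibre
$\Sigma\subset T$ to form the smooth oriented $4$-manifold
\[
W(E)=Q\cup_{\Sigma\times[-1,1]}\bigl(E\times[-1,1]\bigr).
\]
Its boundary $M(E)$ consists of the two oppositely oriented copies $E^\pm=E\times\{\pm1\}$, glued by $\rho^{\pm1}$.  The
Mayer--Vietoris sequence gives
\begin{equation}\label{eq:homology}
H_1(W(E))=H_1(S)/\pi_*\Lambda .
\end{equation}
Write $e$ for the Euler characteristic.  Since $e(\Sigma)=-2p$ and $e(E)=-p$,
\begin{equation}\label{eq:euler}
e(W(E))=-2-p+2p=p-2 .
\end{equation}

A character of $H_1(M(E))$ is the same as a pair $(u^+,u^-)$ of characters of $H_1(\Sigma)$ that vanish on $\Lambda$ and
satisfy
\begin{equation}\label{eq:pair}
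u^+=u^-\circ\rho_*^{\pm1};
\end{equation}
these are its restrictions to $E^+$ and $E^-$.  In particular a $\rho$-invariant character $u$ that vanishes on
$\Lambda$ defines a character $(u,u)$ of $H_1(M(E))$, which we again denote by $u$.

\begin{proposition}\label{prop:product}
If $x$, $y$ and $z$ vanish on $\Lambda$, then $\mu(x,y,z)\ne0$ on $M(E)$.
\end{proposition}

\begin{proof}
We first compute on $T$.  Let $x_T$ and $z_T$ be the pullbacks of $\bar x$ and $\bar z$.  Since $y$ is invariant under
the monodromy, the Wang sequence gives a class $y_T\in H^1(T;\F_p)$ that restricts to $y$ on $\Sigma$.  Let $f$ be a
fibre of the circle bundle $T\to S$.  The class $\bar x\cup\bar z$ is, up to sign, Poincar\'e dual to a point of $S$.
So $x_T\cup z_T$ is Poincar\'e dual to $\pm f$, and
\[
\mu(x_T,y_T,z_T)=\pm y_T(f).
\]
The part of $T$ over the curve $g$ is a torus.  Its first homology has a basis consisting of $f$ and a section $s$.  The
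curve $G\subset\Sigma$ is embedded in this torus and covers $g$ with degree $p$.  Hence $G=ps+kf$ for an integer $k$, and
\[
1=y_T(G)=k\,y_T(f)\quad\text{in }\F_p .
\]
Thus $\mu(x_T,y_T,z_T)\ne0$.

Removing an open tubular neighbourhood of the zero section of $Q$ from $W(E)$ leaves an oriented cobordism between $T$
and $M(E)$, homotopy equivalent to $T\cup_\Sigma E$.  The classes $x_T,y_T,z_T$ extend over it, since their
restrictions to $\Sigma$ vanish on $\Lambda$.  The extensions restrict to $x,y,z$ on both copies of $E$, and hence on
$M(E)$.  So the triple products on the two ends agree up to sign.
\end{proof}

\subsection{The balls}
A compact connected oriented $4$-manifold with connected nonempty boundary and $b_1=0$ also has $b_3=0$, by duality.  It
is therefore a rational ball if its Euler characteristic is $1$.  For $p=3$ the last condition holds by
\eqref{eq:euler}, and it remains to choose $\Lambda$.

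Let $p=3$, and let $\Lambda_3\subset H_1(\Sigma)$ be spanned by
\begin{align*}
\lambda_1&=H+3(b_0-b_2),&\lambda_2&=a_0+a_1+a_2+3b_2,\\
\lambda_3&=a_0-a_1-3G,&\lambda_4&=b_0+b_1-2b_2-3a_1 .
\end{align*}
These classes have pairwise intersection number zero.  Their matrix of intersection numbers with the four classes $-G$,
$b_2$, $b_0-b_2$, $-a_1$ is the identity.  So $\Lambda_3$ is a Lagrangian direct summand.  The mapping class group of
$\Sigma$ maps onto the integral symplectic group, which acts transitively on such summands.  Hence there is a
handlebody $E$ of genus $4$ with $\Lambda=\Lambda_3$.

\begin{proposition}\label{prop:ball}
Let $p=3$, and let $E$ be any $3$-manifold as in \S\ref{sec:doubles} with $\Lambda=\Lambda_3$.  Put $W=W(E)$ and
$M=M(E)$.
\begin{enumerate}
\item[(a)] $W$ is a $\Z[\frac13]$-homology ball with $H_1(W)\cong\Z/9\oplus\Z/3\oplus\Z/3$ and $H_2(W)\cong\Z/3$.
\item[(b)] $C_W$ is the $\F_3$-vector space with basis $x,y,z$, and $\mu(x,y,z)\ne0$.  It consists of all characters of
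$H_1(M)$ with $u^+=u^-$.
\item[(c)] $H_1(M)$ has order $3^6$ and exponent $9$, and is generated by four elements.
\end{enumerate}
\end{proposition}

\begin{proof}
The images of $\lambda_1,\dots,\lambda_4$ under $\pi_*$ are
\[
h,\qquad 3a+3b,\qquad -9g,\qquad -3a .
\]
By \eqref{eq:homology}, $H_1(W)$ is the direct sum of cyclic groups of orders $9$, $3$ and $3$, generated by $g$, $a$
and $b$.  So $W$ is a rational ball.  As $H_1(\Sigma)$ maps onto $H_1(M)$, the image $I$ of $H_1(M)$ in $H_1(W)$ is
\[
I=\langle3g,a,b\rangle\cong(\Z/3)^3 .
\]
Hence $H_2(W)\cong H_1(W,M)\cong\Z/3$ by \eqref{eq:dual}, and $H_3(W)\cong H^1(W,M)=0$.  This proves (a).

The classes $x,y,z$ vanish on $\Lambda_3$, and they are the basis of $\Hom(I,\F_3)$ dual to $a,3g,b$.  Their product is
nonzero by Proposition~\ref{prop:product}.  By \eqref{eq:pair}, the characters with $u^+=u^-$ are the characters of
\[
H_1(\Sigma)/\bigl(\Lambda_3+(1-\rho_*)H_1(\Sigma)\bigr)=\langle G,H,a,b\rangle/\langle H,\,3a+3b,\,3G,\,3a\rangle .
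\]
This group has order $27$, so its characters are exactly the combinations of $x,y,z$.  This proves (b).

The group $H_1(M)$ is an extension of $I$ by $L_W\cong I$, so it has order $3^6$ and is killed by $9$.  It is a quotient
of $H_1(E)\cong\Z^4$, so it is not killed by $3$.  This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:cup}]
For $p=3$ apply Proposition~\ref{prop:ball} to a handlebody $E$.

For $p=2$ let $\Lambda$ be spanned by
\[
H,\qquad a_0+a_1+2b_1,\qquad b_0-b_1-2a_0 .
\]
These classes have pairwise intersection number zero and are dual to $-G$, $b_1$, $-a_0$.  So $\Lambda$ is the kernel
for a handlebody $E$ of genus $3$.  The classes $x,y,z$ vanish on $\Lambda$, and $\mu(x,y,z)\ne0$ on $M(E)$ by
Proposition~\ref{prop:product}.  By \eqref{eq:homology} and \eqref{eq:euler},
\[
H_1(W(E))=\Z\langle g\rangle\oplus\Z/2\langle a\rangle\oplus\Z/2\langle b\rangle,\qquad e(W(E))=0 .
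\]
Attach a $2$-handle along a knot in $M(E)$ that represents $2G$, and call the result $W$.  The handle imposes the
relation $4g=0$ and raises the Euler characteristic to $1$, so $W$ is a rational ball.

Consider the three characters of $H_1(W)$ that send respectively $a\mapsto\frac12$, $g\mapsto\frac14$ and
$b\mapsto\frac12$, and vanish on the other two generators.  They restrict to $x,y,z$ on $M(E)$.  Let $Z$ be the trace of
the handle, a cobordism from $M(E)$ to $\partial W$.  Since $H_1(M(E))\to H_1(Z)$ is onto, the three characters restrict
to classes in $H^1(Z;\F_2)$.  Their restrictions to $\partial W$ therefore lie in $C_W[2]$ and have the same nonzero
triple product as $x,y,z$.
\end{proof}

\subsection{Fixing the Lagrangian}
The boundary of the ball in Theorem~\ref{mthm:cup} might bound other rational balls, with Lagrangians on which $\mu$
vanishes.  We exclude those with small second homology by knotting the interior of $E$.

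\begin{proof}[Proof of Theorem~\ref{mthm:main}]
Let $p=3$, and let $E_1,\dots,E_m$ be copies of a handlebody with $\Lambda=\Lambda_3$.  Put
\[
Y=M(E_1)\mathbin{\#}\cdots\mathbin{\#}M(E_m).
\]
Choose disjoint framed knots $\gamma_1,\dots,\gamma_l$ in the interiors of the $E_i$ such that every element of every
group $H_1(E_i;\Z/9)$ is represented by one of them.  Choose an integer $N\ge17$ with
\begin{equation}\label{eq:N}
N/2>6m+\max_\chi|\sigma(Y,\chi)|,
\end{equation}
where $\chi$ runs over the finitely many characters of $H_1(Y)$.

Let $J$ be the torus knot $T_{2,9}$, with the chirality for which
\begin{equation}\label{eq:torus}
\sigma_J(e^{2\pi ik/9})=2\min(k,9-k)\qquad(0\le k\le8).
\end{equation}
For each $j$, infect along $\gamma_j$ by the connected sum of $N^j$ copies of $J$.  This turns each $E_i$ into a
$3$-manifold $E_i'$ with the same boundary and homology, and with $\Lambda=\Lambda_3$.  Define
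\[
W_m=W(E_1')\mathbin{\natural}\cdots\mathbin{\natural}W(E_m'),\qquad M_m=\partial W_m .
\]
Part (a) follows from Proposition~\ref{prop:ball}(a).

For (b), suppose that $V$ is a topological rational ball with boundary $M_m$ and $r_3(V)<m$.  We first show that
$C_V=C_{W_m}$.

Let $\chi\in C_V$.  By Proposition~\ref{prop:ball}(c), $\chi$ has order dividing $9$, and $\dim H_1(M_m;\F_3)\le4m$.
Lemma~\ref{lem:cg} gives
\begin{equation}\label{eq:small}
|\sigma(M_m,\chi)|\le6m .
\end{equation}
The manifold $M_m$ is obtained from $Y$ by infections along the two copies $\gamma_j^\pm\subset E_i^\pm$ of each
$\gamma_j$.  The two copies of $E_i$ have opposite orientations, so the two infections use mirror-image knots.  By
\eqref{eq:infection},
\[
\sigma(M_m,\chi)=\sigma(Y,\chi)\pm\sum_{j=1}^lN^jd_j,\qquad
d_j=\sigma_J\bigl(e^{2\pi i\chi(\gamma_j^+)}\bigr)-\sigma_J\bigl(e^{2\pi i\chi(\gamma_j^-)}\bigr).
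\]
The $d_j$ are integers with $|d_j|\le8$.  If $j$ is the largest index with $d_j\ne0$, the sum has absolute value at least
\[
N^j-\frac{8N^j}{N-1}\ge\frac N2 ,
\]
which contradicts \eqref{eq:N} and \eqref{eq:small}.  So all $d_j$ are zero, and \eqref{eq:torus} gives
$\chi(\gamma_j^+)=\pm\chi(\gamma_j^-)$ for every $j$.

Let $(u^+,u^-)$ be the restriction of $\chi$ to the $i$th summand of $M_m$.  By the choice of the $\gamma_j$, the group
$H_1(E_i;\Z/9)$ is the union of the kernels of $u^+-u^-$ and $u^++u^-$.  A group is not a union of two proper subgroups,
so $u^+=u^-$ or $u^+=-u^-$.  In the second case \eqref{eq:pair} gives $u^-\circ\rho_*^{\pm1}=-u^-$.  Since $\rho^3$ is
the identity, this implies $u^-=-u^-$, and so $u^+=u^-=0$, because $\chi$ has odd order.  Thus $u^+=u^-$ in both cases.
By Proposition~\ref{prop:ball}(b), $\chi\in C_{W_m}$.  The groups $C_V$ and $C_{W_m}$ have the same order by
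\eqref{eq:order}, so they are equal.

It follows that $C_V[3]$ has a basis $x_i,y_i,z_i$ $(1\le i\le m)$, with one triple from each summand.  Cup products of
classes from different summands are zero, and $\mu$ is alternating since $3$ is odd.  By
Proposition~\ref{prop:ball}(b), $\mu$ satisfies the hypothesis of Lemma~\ref{lem:slice}.  So every null subspace of
$C_V[3]$ has codimension at least $m$.  Lemma~\ref{lem:codim} now gives $r_3(V)\ge m$, a contradiction.

Hence $r_3(V)\ge m$ for every $V$, which is (b).
\end{proof}

\section{Vanishing on the Lagrangian}\label{sec:vanishing}

Let $p$ be an odd prime and $W$ a rational ball with boundary $M$.  By duality, the intersection form on $H_2(W;\F_p)$
is zero exactly when
\begin{equation}\label{eq:onto}
H_2(M;\F_p)\to H_2(W;\F_p)\quad\text{is onto}.
\end{equation}
Let $\Gamma$ be the $p$-primary quotient of $H_1(W)$, let $I\subset\Gamma$ now denote the image of $H_1(M)$, and put
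$A=\Gamma/I$.  Then $C_W[p]=\Hom(I,\F_p)$.

Let $\widetilde W\to W$ be the cover with deck group $A$.  Its boundary consists of copies $M_a$ of $M$, indexed by
$a\in A$.  There is a homomorphism $\pi_1(\widetilde W)\to I$, so each $x\in C_W[p]$ defines a class
$\tilde x\in H^1(\widetilde W;\F_p)$ that restricts to $x$ on every $M_a$.  Evaluating
$\tilde x\cup\tilde y\cup\tilde z$ on the boundary gives only the trivial relation $|A|\,\mu(x,y,z)=0$.  The next two
lemmas allow us to remove the factor $|A|$.

Put $d=\dim H_1(W;\F_p)$.  Choose a map to $W$ from a wedge $K$ of $d$ circles that induces an isomorphism on
$H_1(\,\cdot\,;\F_p)$.  Then $H_1(K)=\Z^d$ maps onto $\Gamma$.  Let $\widetilde K$ be the induced connected cover of $K$.

\begin{lemma}\label{lem:graph}
If \eqref{eq:onto} holds, then $H_1(\widetilde K;\F_p)\to H_1(\widetilde W;\F_p)$ is an isomorphism.
\end{lemma}

\begin{proof}
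Use coefficients in $\F_p$, and replace the map $K\to W$ by an inclusion into its mapping cylinder.  We have
$H_i(W,K)=0$ for $i\le1$, and $H_2(W)\to H_2(W,K)$ is onto.  The ring $\F_p[A]$ is local, since $A$ is a $p$-group.  By
Nakayama's lemma, applied to the chain complex of $(\widetilde W,\widetilde K)$, we get
$H_i(\widetilde W,\widetilde K)=0$ for $i\le1$ and
\[
H_2(\widetilde W,\widetilde K)\otimes_{\F_p[A]}\F_p\cong H_2(W,K).
\]
By \eqref{eq:onto} the group on the right is generated by cycles in $M$.  These lift to cycles in $\widetilde W$.  By
Nakayama's lemma again, $H_2(\widetilde W)\to H_2(\widetilde W,\widetilde K)$ is onto.  The exact sequence of the pair
completes the proof.
\end{proof}

\begin{lemma}\label{lem:trace}
For $x,z\in C_W[p]$ there are finitely many classes $\xi_j,\eta_j\in H^1(\widetilde K;\F_p)$ such that
\begin{equation}\label{eq:trace}
\tilde z\otimes\tilde x-\tilde x\otimes\tilde z=\sum_{a\in A}\sum_ja^*\xi_j\otimes a^*\eta_j
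\end{equation}
in $H^1(\widetilde K;\F_p)\otimes H^1(\widetilde K;\F_p)$.
\end{lemma}

\begin{proof}
Let $\Pi=\ker(\Z^d\to A)$, and give the torus $P=\R^d/\Pi$ its cell structure by unit cubes.  Its $1$-skeleton is
$\widetilde K$, and $A$ acts by translations.  The lattice $\Pi$ maps to $I$, so $\tilde x$ and $\tilde z$ extend to
classes on $P$, which we denote by the same symbols.

Consider the difference map
\[
\delta\colon\widetilde K\times\widetilde K\to P,\qquad\delta(v,w)=v-w .
\]
It is cellular and invariant under the diagonal action of $A$.  We have
$\delta^*\tilde x=\tilde x\times1-1\times\tilde x$, and likewise for $\tilde z$.  Under the K\"unneth isomorphism
\[
H^2(\widetilde K\times\widetilde K;\F_p)\cong H^1(\widetilde K;\F_p)\otimes H^1(\widetilde K;\F_p),
\]
the class $\delta^*(\tilde x\cup\tilde z)$ is therefore the left side of \eqref{eq:trace}.

Pull back a cellular cocycle that represents $\tilde x\cup\tilde z$.  The result is an $A$-invariant $2$-cochain on
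$\widetilde K\times\widetilde K$.  Since $A$ permutes the $2$-cells freely, this cochain is the sum of the translates of
a single $2$-cochain $\psi$.  The product has dimension $2$, so $\psi$ is a cocycle.  Writing its class as
$\sum_j\xi_j\otimes\eta_j$ gives \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:vanishing}]
Assume \eqref{eq:onto}, and let $x,y,z\in C_W[p]$.  By Lemma~\ref{lem:graph}, restriction is an $A$-equivariant
isomorphism $H^1(\widetilde W;\F_p)\to H^1(\widetilde K;\F_p)$.  So we may regard $\xi_j$ and $\eta_j$ as classes on
$\widetilde W$, where \eqref{eq:trace} still holds.  Let $\xi_{j,a}$ and $\eta_{j,a}$ in $H^1(M;\F_p)$ be their
restrictions to $M_a$.  Restricting \eqref{eq:trace} to one boundary component gives
\[
z\otimes x-x\otimes z=\sum_j\sum_{a\in A}\xi_{j,a}\otimes\eta_{j,a}.
\]
Applying the bilinear form $\mu(y,\cdot\,,\cdot\,)$, we obtain
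\[
-2\mu(y,x,z)=\sum_j\sum_{a\in A}\mu(y,\xi_{j,a},\eta_{j,a})
=\sum_j\bigl\langle\tilde y\cup\xi_j\cup\eta_j,[\partial\widetilde W]\bigr\rangle=0 .
\]
Since $p$ is odd, $\mu(x,y,z)=0$.

For the last statement, suppose that the $p$-primary part of $H_1(M)$ is $(\Z/p)^{2n}$ and that $d=n$.  Put
$k=\dim H_3(W;\F_p)$.  The Euler characteristic of $W$ is $1$, so $\dim H_2(W;\F_p)=n+k$.  With coefficients in $\F_p$
there is an exact sequence
\[
0\to H_3(W)\to H_3(W,M)\to H_2(M)\to H_2(W),
\]
whose first three groups have dimensions $k$, $n$ and $2n$, by duality.  The image of the last map therefore has
dimension $2n-(n-k)=n+k$.  Thus \eqref{eq:onto} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} P.~Aceto, M.~Golla and A.~G.~Lecuona, \emph{Handle decompositions of rational homology balls and
Casson--Gordon invariants}, Proc. Amer. Math. Soc. \textbf{146} (2018); arXiv:1610.10032.

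\bibitem{CG} A.~J.~Casson and C.~McA.~Gordon, \emph{Cobordism of classical knots}, in: \`A la recherche de la topologie
perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986, 181--199.

\bibitem{FS} R.~Fintushel and R.~J.~Stern, \emph{A $\mu$-invariant one homology $3$-sphere that bounds an orientable
rational ball}, in: Four-manifold theory, Contemp. Math. \textbf{35}, Amer. Math. Soc., 1984, 265--268.

\bibitem{Freedman} M.~H.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17}
(1982), 357--453.

\bibitem{FK} M.~Freedman and V.~Krushkal, \emph{A triple torsion linking form and $3$-manifolds in $S^4$}, preprint,
2025.

\bibitem{Kawauchi} A.~Kawauchi, \emph{Rational-slice knots via strongly negative-amphicheiral knots}, Commun. Math. Res.
\textbf{25} (2009), 177--192.

\bibitem{Litherland} R.~A.~Litherland, \emph{Cobordism of satellite knots}, in: Four-manifold theory, Contemp. Math.
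\textbf{35}, Amer. Math. Soc., 1984, 327--362.

\bibitem{Niu} W.~Niu, \emph{Triple torsion, triple cup products, and embedding obstructions for rational homology
$3$-spheres}, arXiv:2606.12094.

\bibitem{ST} W.~Sawin and T.~Tao, \emph{Notes on the ``slice rank'' of tensors}, online notes, 2016.

\bibitem{Stees} R.~Stees, \emph{Triple linking and rational homology cobordism}, preprint, 2025.

\end{thebibliography}

\end{document}
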